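# The speed limit for transport in magnetic metamaterials with correlated disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast an excitation can spread along a chain of split-ring resonators whose resonant frequencies are random, with arbitrary correlations. For a nonincreasing function $\phi$, a mean square displacement $\langle n^2\rangle\ge t^2\phi(t)$ at all late times is possible if and only if $\int^\infty\phi(t)\,dt/t$ converges. Thus $t^2/(\ln t)^{1+\varepsilon}$ can be reached, while $t^2/\ln t$ cannot. The limit holds almost surely for every stationary, ergodic, nondeterministic array. Every allowed rate is reached by an arrangement of two kinds of dimers with positive entropy, at any frequency contrast, for every realization and without time averaging. Where the random dimer model is resonant, this entropy can be arbitrarily close to that of independent dimers. The same results hold for tight-binding chains, in which independent dimers give $t^{3/2}$.

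*Introduction.* Magnetic metamaterials owe their response to small artificial resonators, most often split rings [1]. Neighboring rings are coupled by mutual inductance, so an array of split-ring resonators (SRRs) can carry energy. Since each ring can be tuned separately, such an array is a natural place to ask how much transport is compatible with disorder. In a lossless chain the charges obey [2]

$$\frac{d^2}{dt^2}\big(q_n+\lambda(q_{n+1}+q_{n-1})\big)+w_nq_n=0,\qquad n\in\mathbb Z. \tag{1}$$

Here $0<|\lambda|<1/2$, and the squared resonant frequencies $w_n=\omega_n^2$ lie in a fixed interval $[w_-,w_+]\subset(0,\infty)$. The modes $q_n=u_ne^{i\Omega t}$ satisfy

$$u_n+\lambda(u_{n+1}+u_{n-1})=z\,w_nu_n,\qquad z=\Omega^{-2}. \tag{2}$$

In one dimension independent disorder stops transport, but correlations can restore it. In the random dimer model (RDM) of Dunlap, Wu and Phillips [3], the mean square displacement grows as $t^{3/2}$. For time-averaged moments this exponent was proved in Refs. [4,5]. Molina [2] carried the RDM over to Eq. (1) and located parameters for which a dimer is reflectionless. He found numerically a spreading that is at most superdiffusive and disappears at large frequency contrast.

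Other random structures give other sub-ballistic exponents. Examples are mosaic lattices [6] and nodal impurities [7], whose exponents approach the ballistic value as the order of the node grows. Ballistic exponents along subsequences of times are known for certain quasiperiodic sequences and topologically generic configurations [8–10]. In the opposite direction, Kotani theory [11] excludes absolutely continuous spectrum for nondeterministic media, but this gives no rate for the dynamics.

In this work we optimize over all correlations and find the exact boundary between possible and impossible rates. To our knowledge, neither side of this boundary was known for SRR arrays or for tight-binding chains.

We take $q_n(0)=\delta_{n0}$ and $\dot q_n(0)=0$, and monitor the moments

$$\langle|n|^p\rangle=\sum_n|n|^pq_n(t)^2\Big/\sum_nq_n(t)^2 . \tag{3}$$

The case $p=2$ is the observable of Ref. [2]. A stationary sequence is *nondeterministic* if $w_1$ is not almost surely a function of $w_0,w_{-1},\dots$. For a binary sequence this is the same as having positive entropy per ring.

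**Theorem.** (i) If $(w_n)$ is stationary, ergodic and nondeterministic, then almost surely, for all $p\ge1$,

$$\int_1^\infty\frac{dt}{t^{p+1}}\sum_n|n|^pq_n(t)^2<\infty . \tag{4}$$

(ii) Let $w_a\ne w_b$ be any two positive numbers, and let $\phi$ be positive and nonincreasing, with

$$\int_1^\infty\phi(t)\,\frac{dt}{t}<\infty . \tag{5}$$

There is a stationary ergodic arrangement of the dimers $aa$ and $bb$, with positive entropy, such that $\langle|n|^p\rangle/(t^p\phi(t))\to\infty$ for every $p>0$, uniformly over realizations. Its entropy per ring can exceed any number below $(\ln2)/12$. If $1-2|\lambda|<w_a/w_b<1/(1-2|\lambda|)$, it can exceed any number below the RDM value $(\ln2)/2$.

**Corollary.** Let $p\ge1$ and let $\phi$ be positive and nonincreasing. Some stationary, ergodic, nondeterministic array has $\langle|n|^p\rangle\ge t^p\phi(t)$ for all large $t$, with positive probability, if and only if (5) holds.

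Below, $c$ and $C$ are positive constants that may change from line to line, and $|S|$ is the Lebesgue measure of $S$.

*Homogeneous case.* For $w_n=1$, plane waves have $\Omega^2=1/(1+2\lambda\cos k)$ and the spreading is ballistic [2]. We first check that a finite maximal speed persists for any frequencies. The substitution $q_n\to(-1)^nq_n$ lets us assume $\lambda>0$.

Write Eq. (1) as $M\ddot q+Wq=0$ with $W=\mathrm{diag}(w_n)$. Then $q(t)=\sum_j(-t^2M^{-1}W)^j\delta_0/(2j)!$. Fix $\mu>0$ with $2\lambda\cosh\mu<1$. In the weighted $\ell^2$ norms $\|e^{\pm\mu n}q\|$, the Neumann series gives $\|M^{-1}W\|\le w_+/(1-2\lambda\cosh\mu)=:(\mu v)^2$. Hence

$$|q_n(t)|\le e^{-\mu(|n|-vt)}, \tag{6}$$

and $\dot q_n,\ddot q_n$ obey the same bound up to constants.

We also have $W^{1/2}q(t)=\sqrt{w_0}\cos(tJ^{-1/2})\delta_0$, where $J=W^{-1/2}MW^{-1/2}$ is a Jacobi matrix with spectrum in $[(1-2\lambda)/w_+,(1+2\lambda)/w_-]$. Fix a compact interval $K\subset(0,\infty)$ whose interior contains all the corresponding frequencies $\Omega=z^{-1/2}$. The spectral theorem gives

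$$0<\|q(t)\|^2\le C,\qquad \int_s^{2s}\|q(t)\|^2dt\ge cs\quad\text{for large }s. \tag{7}$$

Strict positivity holds because the spectral measure of $\delta_0$ has infinite support.

*Disordered case.* Equation (2) is solved by the transfer matrices

$$A_n(z)=\begin{pmatrix}(zw_n-1)/\lambda&-1\\1&0\end{pmatrix},\qquad T_{n,m}=A_n\cdots A_{m+1}, \tag{8}$$

with $T_{n,n}=1$ and $T_{m,n}=T_{n,m}^{-1}$. The matrix $T_{n,m}$ maps $(u_{m+1},u_m)$ to $(u_{n+1},u_n)$. It has determinant one, so it has the same norm as its inverse. Solutions $u,\tilde u$ at $z,\tilde z$ satisfy Green's identity

$$(z-\tilde z)\sum_{n=i+1}^{j}w_nu_n\tilde u_n=\lambda\big[u_{n+1}\tilde u_n-u_n\tilde u_{n+1}\big]_{n=i}^{n=j}. \tag{9}$$

For $\operatorname{Im}z>0$, let $u^\pm$ be the solutions that are square summable at $\pm\infty$.

We begin by showing that randomness limits the set of transparent frequencies. For $k\ge1$ and $\ell=2^k$, put

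$$S_k=\{\Omega\in K:\ \|T_{0,-j}(\Omega^{-2})\|\le\ell^4\ \text{ for }0\le j<\ell\}.$$

**Lemma 1.** Under the hypotheses of (i), $\sum_k|S_k|<\infty$ with positive probability.

Playing nondeterminism against the analyticity of a Weyl function is Kotani's idea [11]. As we recall, the local integrability of the logarithm of the Lyapunov exponent, a static relative of the lemma, also goes back to him. The martingale estimate (10) is an analogue of Ledrappier's entropy inequality [12]. None of these results is assumed here.

*Proof.* Let $m_n=u^+_{n+1}/u^+_n$. This Weyl function is analytic for $\operatorname{Im}z>0$, and $\operatorname{Im}m_n<0$ by (9) with $\tilde u=\bar u$. Thus $\zeta_n=(1-im_n)/(1+im_n)$ lies in the unit disc. From $m_0=\lambda/(zw_1-1-\lambda m_1)$ we obtain, uniformly as $z\to i\infty$,

$$\zeta_0=1-\frac{2i\lambda}{zw_1}+O(z^{-2}).$$

Let $\mathcal F_n$ be generated by the $w_j$ with $j\le n$, and let $\Delta_nX=\mathbb E[X|\mathcal F_{n+1}]-\mathbb E[X|\mathcal F_n]$. Define $F(z)=\Delta_0\zeta_0(z)$ using regular conditional distributions. Then $F$ is analytic, $|F|\le2$, and

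$$zF(z)\to-2i\lambda\big(w_1^{-1}-\mathbb E[w_1^{-1}|\mathcal F_0]\big).$$

By nondeterminism, $F\not\equiv0$ with positive probability. A bounded analytic function has boundary values almost everywhere, and unless it vanishes identically, the logarithm of their modulus is locally integrable [13]. So with positive probability

$$\sum_k\big|\{\Omega\in K:|F(\Omega^{-2})|\le2^{-k/4}\}\big|\le C\int_K\ln^+\frac1{|F(\Omega^{-2})|}\,d\Omega<\infty .$$

By Fubini's theorem and dominated convergence, $F=\Delta_0\zeta_0$ also holds almost surely at almost every real $z$. For such $z$, the real matrix $T=T_{n,0}$ acts as an automorphism of the disc:

$$\zeta_n=e^{i\beta}\frac{\zeta_0-\gamma}{1-\bar\gamma\zeta_0}=e^{i\beta}\Big(-\gamma+\sum_{j\ge1}(1-|\gamma|^2)\bar\gamma^{\,j-1}\zeta_0^j\Big),\qquad|\gamma|=\frac{\|T\|^2-1}{\|T\|^2+1}.$$

For $n\ge0$, both $\beta$ and $\gamma$ are $\mathcal F_n$-measurable. If $\|T\|\le\rho$ with $\rho\ge2$, then $s=1-|\gamma|\ge\rho^{-2}$. The $j$th coefficient is then at most $2se^{-(j-1)s}\le c_j:=4j^{-1}e^{-j/(2\rho^2)}$, so

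$$\mathbf 1\{\|T_{n,0}\|\le\rho\}\,|\Delta_n\zeta_n|\le\sum_jc_j|\Delta_n\zeta_0^j|,\qquad\sum_jc_j\le C\ln\rho .$$

Martingale differences are orthogonal, so $\sum_n\mathbb E|\Delta_n\zeta_0^j|^2\le1$. Apply Minkowski's inequality, and then shift the $n$th term by stationarity. This gives

$$\sum_{n\ge0}\mathbb E\big[\mathbf 1\{\|T_{0,-n}(z)\|\le\rho\}\,|F(z)|^2\big]\le C\ln^2\rho . \tag{10}$$

Taking $\rho=\ell^4$ yields $\mathbb E\int_{S_k}|F|^2d\Omega\le Ck^22^{-k}$. The part of $S_k$ on which $|F|>2^{-k/4}$ therefore has expected measure at most $Ck^22^{-k/2}$, which is summable. The remaining part was bounded above. ∎

Next we relate $S_k$ to the flow across a bond. For $\eta=\operatorname{Im}z>0$, let $G=(J-z)^{-1}$ and

$$\tau_y(z)=\eta^2\sum_{x\le y<n}|G(x,n)|^2 .$$

**Lemma 2.** Let $t_k=32^k$ and $z=(\Omega-i/t_k)^{-2}$. For every array, $\int_K\tau_0(z)\,d\Omega\le C2^{-k}+|S_k|$.

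*Proof.* For $x\le n$,

$$G(x,n)=\sqrt{w_xw_n}\;u^-_xu^+_n/D,\qquad D=\lambda(u_0^-u_1^+-u_1^-u_0^+). \tag{11}$$

Normalize $\eta\sum_{x\le0}w_x|u_x^-|^2=\eta\sum_{n>0}w_n|u_n^+|^2=1$, so that $\tau_0=|D|^{-2}$. By (9), $\lambda\operatorname{Im}(u^\pm_1\bar u^\pm_0)=\mp1$. Taking the imaginary part of $D/(u_0^-u_0^+)$ gives

$$|D|\ge|u_0^-u_0^+|\big(|u_0^+|^{-2}+|u_0^-|^{-2}\big)\ge2 .$$

Hence $\tau_0\le1/4$. Moreover, for $x\le0$,

$$\operatorname{Im}G(x,x)=\eta\sum_n|G(x,n)|^2\ge\tau_0\,w_x|u_x^-|^2 .$$

On $K$ we have $c/t_k\le\eta\le|z-\Omega^{-2}|\le C/t_k$. The spectral representation of $G$ then gives $\int_K\operatorname{Im}G(x,x)\,d\Omega\le C$.

Put $\ell=2^k$, so that $t_k=\ell^5$. The frequencies at which $\sum_{x=-\ell}^0\operatorname{Im}G(x,x)>\ell^2$ have measure at most $C/\ell$. Those at which $\tau_0<1/\ell$ contribute at most $C/\ell$ to the integral. It suffices to show that all other frequencies belong to $S_k$ when $k$ is large.

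At such a frequency, $u=u^-$ satisfies $\sum_{x=-\ell}^1|u_x|^2\le C\ell^3$, where (2) bounds the term $x=1$. By (9), for $-\ell\le x\le0$,

$$\lambda\operatorname{Im}(u_{x+1}\bar u_x)=1-\eta\sum_{x<n\le0}w_n|u_n|^2\ge\tfrac12 .$$

Let $V_x$ be the matrix whose columns are $(u_{x+1},u_x)$ and its complex conjugate. Then $|\det V_x|\ge1/\lambda$ and $\|V_x^{\pm1}\|\le C\ell^{3/2}$. Both $z$ and $\bar z$ are within $C\ell^{-5}$ of $\Omega^{-2}$, so

$$V_x^{-1}A_x(\Omega^{-2})V_{x-1}=1+O(\ell^{-2}).$$

Multiplying at most $\ell$ such factors gives $\|T_{0,-j}(\Omega^{-2})\|\le C\ell^3\le\ell^4$. ∎

We now build the arrays of part (ii). A *word* is a finite string of the dimers $aa$ and $bb$. A *seed* is a set of at least two words of equal length $L_*$ that have the same transfer matrix $T_*$ at some $z_c>0$, with $|\operatorname{tr}T_*|\le\sqrt3$. Its entropy $h_*$ is the logarithm of the number of words, divided by $L_*$. We use two examples.

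* **Any contrast.** Let $X=aabb$ and $Y=bbaa$, whose matrices have equal traces. For the periodic array $\cdots XXX\cdots$, Bloch phase $\pi/2$ defines a positive definite $4\times4$ eigenproblem. At any of its eigenvalues $z_c$ the trace vanishes, so $T_X^2=T_Y^2=-1$. Hence $\{XXX,XYY\}$ is a seed with $h_*=(\ln2)/12$.
* **Resonant dimers.** Suppose $|w_b/w_a-1|<2\lambda$, which is the region found in Ref. [2]. At $z_c=1/w_a$ we have $T_{aa}=-1$, while $T_{bb}$ is conjugate to a rotation by some $\beta\notin\pi\mathbb Z$. For infinitely many $j$, $|\sin j\beta|\ge1/2$. The $\binom{2j}{j}$ words with $j$ dimers of each kind then form a seed, and $h_*\to(\ln2)/2$. Exchanging $a$ and $b$ covers the rest of the range in the theorem.

Fix a seed and a number $0<h<h_*$. Constants may now depend on the seed, but not on the levels $k$ and $k_0$ introduced below. At $z_c$, all blocks inside any concatenation of seed words have uniformly bounded matrices. Expanding the product (8) about $z_c$ gives, for such a block of $L$ rings and complex $z$,

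$$\|T(z)-T(z_c)\|\le C\big(e^{CL|z-z_c|}-1\big). \tag{12}$$

Put $\phi_k=\phi(\exp2^{k-2})$. Monotonicity and (5) give $\sum2^k\phi_k<\infty$. Choose positive $b_k\to\infty$ with $\sum2^kb_k\phi_k<\infty$, and set $r_k=\sum_{j\ge k}(b_j\phi_j+4^{-j})$. Then $r_k$ decreases, and

$$r_k\ge4^{-k},\qquad\sum_k2^kr_k<\infty,\qquad r_k/\phi_k\to\infty . \tag{13}$$

Define

$$I_k=[z_c-r_k,z_c+r_k],\qquad\epsilon_k=\exp(-2^k),\qquad\Lambda_k=2^k/r_k .$$

We construct families $\mathcal W_k$ of words of length $L_k$ whose matrices agree within $\epsilon_k$ on $I_k$. Nested families of words are a standard source of sequences with positive entropy [14]. Matching Taylor coefficients by counting is familiar from spectral-null codes [15].

Take $k_0$ large, in particular with $\Lambda_{k_0}>L_*$, and let $\mathcal W_{k_0-1}$ be the seed. Suppose the words of $\mathcal W_{k-1}$ share at $z_c$ a matrix of trace $2\cos\theta$, with $|\sin\theta|\ge1/2$. Let $N_k$ be the least integer $N\ge\Lambda_k/L_{k-1}$ with $|\sin N\theta|\ge1/2$. The last inequality holds for $N=1$ and for at least one of any three consecutive integers. By induction, $L_k=N_kL_{k-1}$ therefore satisfies

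$$\Lambda_k\le L_k\le4\Lambda_k\le4\cdot8^k . \tag{14}$$

Consider all concatenations of $N_k$ words of $\mathcal W_{k-1}$. By (12) and (14), their matrices are bounded by $\exp(C2^k)$ on the disc $|z-z_c|\le2r_k$. In the variable $(z-z_c)/r_k$, the $j$th Taylor coefficient is thus a real matrix of norm at most $2^{-j}\exp(C2^k)$. For a suitable degree $d=O(2^k)$, the terms beyond $d$ add up to at most $\epsilon_k/4$ on $I_k$.

Sort the concatenations into classes by rounding the $4(d+1)$ remaining entries to a grid of mesh $\epsilon_k/(4d+4)$. There are at most $\exp(C4^k)$ classes. Let $\mathcal W_k$ be a largest class, and let $T_k(z)$ be the matrix of one fixed member. Then

$$\|T_\xi(z)-T_k(z)\|\le\epsilon_k\qquad(\xi\in\mathcal W_k,\ z\in I_k). \tag{15}$$

Since $4^k/L_k\le2^kr_k$, we also have

$$\frac{\ln\#\mathcal W_k}{L_k}\ge\frac{\ln\#\mathcal W_{k-1}}{L_{k-1}}-C\,2^kr_k . \tag{16}$$

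By (13), all these ratios exceed $h$ if $k_0$ is large.

Let $\mathcal X_k$ be the set of two-sided concatenations of words of $\mathcal W_k$, with arbitrary origin. These sets are compact, shift invariant and decreasing. Put $\mathcal X=\bigcap_k\mathcal X_k$. Each $\mathcal X_k$ has topological entropy at least $h$, so by subadditivity it contains at least $e^{hn}$ blocks of length $n$. For fixed $n$, these finite sets of blocks decrease to the set of blocks of $\mathcal X$. Thus $\mathcal X$ also has topological entropy at least $h$.

Every subshift carries an ergodic measure whose entropy equals its topological entropy [16]. We take this measure as the disorder. All estimates below hold for every sequence in $\mathcal X$.

It remains to remove a small set of resonant frequencies, as is done for limit-periodic potentials [17]. Let $U_j=\{z\in\mathbb R:|z-z_c|\le c_0/L_j\}$. By (12), we can fix $c_0\le1$ so that $|\operatorname{tr}T_j|\le1.9$ on $U_j$ for all $j$. Set $\delta_k=16^{-k}$, $E_{k_0}=U_{k_0}$, and

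$$E_k=\{z\in E_{k-1}\cap I_k:\ |\operatorname{tr}T_k(z)|\le2-\delta_k^2\}.$$

On $E_k$, the angle $\theta_k=\arccos(\tfrac12\operatorname{tr}T_k)$ satisfies $\sin\theta_k\ge\delta_k/2$. We write $R_\theta$ for the rotation by $\theta$.

**Lemma 3.** If $k_0$ is large enough, the following hold.

(a) On $E_k$, $T_k=Q_kR_{\pm\theta_k}Q_k^{-1}$ with $Q_k\in SL(2,\mathbb R)$ and $\|Q_k\|\le C$. Every block inside a word of $\mathcal W_k$ has a matrix of norm at most $C$ there.

(b) On $E_k$, $cL_k\le|\theta_k'(z)|\le CL_k$.

(c) For large $k$, $E_k$ is a union of at most $C8^k$ intervals, and $|E_k|\ge r_k$.

*Proof.* (a) For $k=k_0$ this follows from (12) and $|\operatorname{tr}T_{k_0}|\le1.9$, with $\|Q_{k_0}\|\le C_0$ independently of $k_0$. Assume $\|Q_{k-1}\|\le2C_0$. By (15), any product of $N\le N_k$ matrices of words in $\mathcal W_{k-1}$ equals

$$Q_{k-1}\big(R_{\pm N\theta_{k-1}}+O(N_k\epsilon_{k-1})\big)Q_{k-1}^{-1}. \tag{17}$$

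Write $Q_{k-1}^{-1}T_kQ_{k-1}=\cos\theta_k+Z\sin\theta_k$, where $Z$ is traceless and $Z^2=-1$. By (17), the symmetric part of $Z$ is $O(e_k)$, with

$$e_k=N_k\epsilon_{k-1}/\delta_k\le4\cdot128^k\exp(-2^{k-1}).$$

Since $\det Z=1$, it follows that $Z=\pm R_{\pi/2}+O(e_k)$. Let $\mathbf e=(1,0)$. The matrix with columns $\mathbf e$ and $\pm Z\mathbf e$, scaled to determinant one, conjugates $Z$ to $\pm R_{\pi/2}$. We may therefore take $Q_k=Q_{k-1}(1+O(e_k))$. The sum $\sum_{k>k_0}e_k$ is small, so $\|Q_k\|\le2C_0$ and the induction closes.

An initial segment of a word of level $k$ consists of at most $N_k$ words of level $k-1$, then at most $N_{k-1}$ words of level $k-2$, and so on. It ends with part of a word of level $k_0$, whose matrix is bounded by (12). Multiplying the expressions (17), and using $Q_{j-1}^{-1}Q_j=1+O(e_j)$, bounds the whole segment by $C\prod_j(1+Ce_j)\le C$. Any block is a quotient of two initial segments.

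(b) Apply (9) over one period to a Bloch solution of the periodically repeated word and to the conjugate of the Bloch solution at a nearby $\tilde z$. Letting $\tilde z\to z$ gives

$$\sum_{n=1}^{L_k}w_n|u_n|^2=2\lambda\,|\theta_k'|\,|\operatorname{Im}(u_1\bar u_0)| .$$

Take $(u_1,u_0)=Q_k(1,i)$. Then $|\operatorname{Im}(u_{n+1}\bar u_n)|=1$ for all $n$. By (a), $|u_n|\le C$, and therefore also $|u_n|\ge1/C$. This proves (b).

(c) Let $B_j=(E_{j-1}\cap I_j)\setminus E_j$. On $B_j$, Eq. (17) gives $|\cos N_j\theta_{j-1}|>1-\delta_j^2$. This confines $\theta_{j-1}$ to a subset of $(0,\pi)$ of measure at most $C\delta_j$. The trace of $T_{j-1}$ is a polynomial of degree $L_{j-1}$, so $\theta_{j-1}$ takes each value at most $L_{j-1}$ times. With (b), a change of variables gives $|B_j|\le C\delta_j$.

Since $B_j$ avoids $U_j$, it meets $I_k$ only if $r_kL_j>c_0$. In all cases, then,

$$|B_j\cap I_k|\le C\delta_jL_jr_k\le C2^{-j}r_k .$$

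For large $k$ we have $I_k\subset U_{k_0}$, and $I_k\setminus E_k$ is covered by the $B_j$ with $k_0<j\le k$. Its measure is at most $C2^{-k_0}r_k\le r_k$. Finally, each endpoint of $E_k$ is an endpoint of $I_k$ or a root of $\operatorname{tr}T_j=\pm(2-\delta_j^2)$ for some $j\le k$. By (14) there are at most $C8^k$ of these. ∎

*Transport.* We first prove part (i). Time is converted to frequency by Parseval's identity, as in Refs. [5,18].

Let $\psi^x(t)=\cos(tJ^{-1/2})\delta_x$, and call the bond $(y,y+1)$ the cut $y$. Define

$$P_k(x,y)=t_k^{-2}\int_0^\infty e^{-2t/t_k}\,{\sum_n}'\psi_n^x(t)^2\,dt,$$

where the primed sum runs over the rings separated from $x$ by the cut $y$. The Laplace transform of $\cos(tJ^{-1/2})$ is

$$s(s^2+J^{-1})^{-1}=s^{-1}-s^{-3}(J+s^{-2})^{-1}.$$

At $s=t_k^{-1}+i\Omega$ we have $-s^{-2}=(\Omega-i/t_k)^{-2}$, which is the value of $z$ in Lemma 2. Parseval's identity and the symmetry of $G$ give

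$$\sum_xP_k(x,0)=\frac{2}{\pi t_k^2}\int_0^\infty|s|^{-6}\sum_{x\le0<n}|G(x,n)|^2\,d\Omega .$$

The range $\Omega\in K$ contributes at most $C\int_K\tau_0\,d\Omega$. For $\Omega\notin K$, note that the block $x\le0<n$ of $G$ has rank one, by (11). The integrand is therefore at most $\|s(s^2+J^{-1})^{-1}\|^2\le C(1+\Omega)^{-2}$. Lemma 2 now gives

$$\Sigma_0\le C+C\sum_k|S_k|,\qquad\text{where }\ \Sigma_y=\sum_k\sum_xP_k(x,y). \tag{18}$$

By Lemma 1 there is a number $B$ with $\kappa=\mathbb P(\Sigma_0\le B)>0$. Call the cut $y$ *good* if $\Sigma_y\le B$. Shifting each cut to the origin and using stationarity,

$$\mathbb E\sum_k\sum_{y\text{ good}}P_k(0,y)=\mathbb E\big[\mathbf 1\{0\text{ good}\}\,\Sigma_0\big]\le B .$$

The good cuts control all the others. By the ergodic theorem there is almost surely a finite $y_0$ such that, for every $y\ge0$, the interval $[0,y]$ contains at least $\frac\kappa2(y+1-y_0)$ good cuts. On $y\ge0$, the function $P_k(0,y)$ decreases to zero and is bounded by $1/t_k$. Summation by parts gives

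$$\sum_{y\ge0}P_k(0,y)\le\frac{y_0}{t_k}+\frac2\kappa\sum_{y\ge0,\ y\text{ good}}P_k(0,y).$$

The same argument applies to $y<0$. Exactly $|n|$ cuts separate ring $n$ from the origin, so almost surely

$$\sum_kt_k^{-2}\int_0^\infty e^{-2t/t_k}\sum_n|n|\,\psi^0_n(t)^2\,dt=\sum_k\sum_yP_k(0,y)<\infty .$$

Restrict the $k$th integral to $[t_k/32,t_k]$ and use $q_n^2\le C(\psi_n^0)^2$. This gives (4) for $p=1$. For $p>1$, Eq. (6) gives $\sum|n|^pq_n^2\le(2vt)^{p-1}\sum|n|q_n^2+C_p$. Part (i) is proved. ∎

We turn to part (ii). Fix any sequence in $\mathcal X$ and a large time $t$. Choose $k$ so that

$$\exp(2^{k-1})<t^2\le\exp(2^k).$$

Then $\epsilon_k\le t^{-2}$ and $2^k<4\ln t$. Let $\mathcal L$ denote any quantity bounded by a fixed power of $\ln t$. Examples are $L_k$, $1/\delta_k$, $1/|E_k|$ and the number of intervals in $E_k$.

For $z\in E_k$, let $u_n(z)$ be the real solution of (2) with $u_0=1$ and $u_1=0$. By (12), $|u_n|\le Ce^{\mu|n|/4}$ for large $k$. By (6), the sum $f(t)=\sum_nw_nu_nq_n(t)$ converges and may be differentiated termwise. Equations (1) and (2) give $z\ddot f=-f$, with $f(0)=w_0$ and $\dot f(0)=0$. Discarding the tail with (6), we obtain

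$$\sum_{|n|\le2vt}w_nu_n(z)q_n(t)=w_0\cos\Omega t+O(e^{-ct}),\qquad\Omega=z^{-1/2}.$$

Multiply by $\cos\Omega t$ and integrate over $E_k$. One integration by parts on each interval handles the term $\cos2\Omega t$, and we find

$$\sum_{|n|\le2vt}w_ng_nq_n(t)=\frac{w_0}2|E_k|+O(\mathcal L/t),\qquad g_n=\int_{E_k}u_n(z)\cos\Omega t\,dz . \tag{19}$$

To estimate $g_n$, divide the sequence into words of $\mathcal W_k$. Let $n_0$ be the last word boundary not exceeding $0$, and let $n_j=n_0+jL_k$ be the last one not exceeding $n$. Then $|j|L_k\le|n|+L_k$. For $|n|\le2vt+1$, Eq. (15) and Lemma 3(a) give

$$T_{n,0}=T_{n,n_j}\,T_k^{\,j}\,T_{0,n_0}^{-1}+O(1/t),\qquad T_k^{\,j}=\sum_\pm\pm\,e^{\pm ij\theta_k}\frac{T_k-e^{\mp i\theta_k}}{2i\sin\theta_k}.$$

Hence, on $E_k$,

$$|u_n|\le C,\qquad u_n=\sum_\pm e^{\pm ij\theta_k(z)}a_n^\pm(z)+O(1/t). \tag{20}$$

By the product rule and Lemma 3(a), the first two $z$-derivatives of the matrix of any block inside a word are $O(L_k)$ and $O(L_k^2)$. Since $\sin\theta_k\ge\delta_k/2$, the amplitudes $a_n^\pm$, their first derivatives and $\theta_k''$ are all $O(\mathcal L)$.

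Consider first $|n|\le c_1t$. By Lemma 3(b), $|j\theta_k'|\le C(c_1t+L_k)$. For a small enough constant $c_1$, the phases $t\Omega(z)\pm j\theta_k(z)$ therefore have derivatives of modulus at least $ct$. Their second derivatives are $O(\mathcal Lt)$. Integration by parts on each interval of $E_k$ gives $|g_n|\le\mathcal L/t$. By (7) and the Cauchy–Schwarz inequality, these rings contribute only $O(\mathcal Lt^{-1/2})$ to (19).

For the remaining rings we use

$$\sum_{|n|\le2vt}w_ng_n^2\le C|E_k| . \tag{21}$$

To prove this, write $g_n^2$ as a double integral and sum over $n$ with (9). The result is a sum of four principal-value integrals

$$\iint\frac{f_1(z)f_2(\tilde z)}{z-\tilde z}\,dz\,d\tilde z,$$

where $f_1,f_2$ are supported in $E_k$ and bounded by $C$, by (20). The Hilbert transform is bounded on $L^2$ [13], so each integral is at most $\pi\|f_1\|_2\|f_2\|_2\le C|E_k|$ in modulus.

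Since $|E_k|\ge r_k\ge(4\ln t)^{-2}$, all the errors above are negligible compared with $|E_k|$. Equations (19) and (21) and the Cauchy–Schwarz inequality yield

$$\sum_{|n|>c_1t}q_n(t)^2\ge c|E_k|\ge c\,r_k . \tag{22}$$

With (7), this gives $\langle|n|^p\rangle\ge c\,(c_1t)^pr_k$. Finally, $t>\exp(2^{k-2})$, so $r_k/\phi(t)\ge r_k/\phi_k\to\infty$. No constant depends on the sequence chosen in $\mathcal X$. Part (ii) is proved. ∎

The "if" direction of the corollary is part (ii). For the converse, suppose $\langle|n|^p\rangle\ge t^p\phi(t)$ for all large $t$. By (7), the range $s\le t\le2s$ contributes at least $c\,\phi(2s)$ to (4) when $s$ is large. Thus $\sum_j\phi(2^j)<\infty$, which is equivalent to (5). ∎

The theorem also holds for the tight-binding equation $i\dot\psi_n=\psi_{n+1}+\psi_{n-1}+\varepsilon_n\psi_n$ with bounded site energies, with $|\psi_n|^2$ in place of $q_n^2$. The proofs change as follows.

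* The upper left entry of $A_n$ becomes $z-\varepsilon_n$, and (9) and (11) hold with $\lambda=w_n=1$.
* The interval $K$ is an energy interval. Parseval's identity involves the resolvent at distance $1/t_k$ from the real axis, and (6) follows from the exponential series.
* In Lemma 1, $z^2F(z)\to-2i(\varepsilon_1-\mathbb E[\varepsilon_1|\mathcal F_0])$.
* The point $z_c$ may be any real number, and the second seed requires $|\varepsilon_a-\varepsilon_b|<2$.
* In part (ii), $\sum_nu_n\psi_n(t)=e^{-izt}$, and one takes $g_n=\int_{E_k}u_ne^{izt}dz$.

*Conclusions.* We have determined which monotone rates of spreading correlated disorder can sustain in an SRR chain. Two kinds of rings are enough to exceed $t^2/(\ln t)^{1+\varepsilon}$ at all late times, and hence every power $t^\alpha$ with $\alpha<2$. This holds even at the large contrasts where Ref. [2] finds that independent dimers lose their mobility. On the other hand, no stationary, ergodic, nondeterministic array sustains $t^2/\ln t$, or even $t^2/(\ln t\,\ln\ln t)$, however many kinds of rings it uses.

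Equation (16) explains the logarithm. Keeping a window of width $r$ transparent up to time $t$ costs the construction an entropy of at most order $r\ln t$ per ring. Condition (5) says that these costs have a finite sum over all levels.

The optimal arrays are correlated on all scales, and we do not claim that they are mixing. They are selected by counting, and we have not estimated the time at which the asymptotic regime sets in. An efficient selection rule and the effect of ohmic losses remain open.
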